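\documentclass[aps,twocolumn,amsfonts,amssymb,amsmath]{revtex4}

\newcommand{\EXP}[1]{\mathrm{e}^{#1}}
\newcommand{\imat}{{\mathrm{i}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}

\begin{document}

\title{Tunnelling after a partial Wick rotation:\\
a two-instanton formula for the kicked rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tunnelling splitting of the kicked rotor (quantum standard map) with a
complex period $\tau=|\tau|\EXP{-\imat\theta}$ is determined in the
semiclassical limit, prefactor included. For any $\theta>0$, however small,
and any sufficiently weak but fixed kick, it is proved to be asymptotic to a
sum over exactly two complex heteroclinic orbits of the map. Their actions
depend on $\theta$ and differ by an exponentially small amount fixed by
Lazutkin's constant. The rotation therefore removes all the fluctuations,
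except at a finite set of angles where the two orbits keep interfering and
near which the splitting vanishes exactly. For a complete rotation the
exponent is obtained at every kick strength, and it is always smaller than
the action of the regular instanton.
\end{abstract}

\maketitle

For a time-independent Hamiltonian, rotating time in the complex plane leaves
the energy levels unchanged. For a periodically kicked system it changes them,
and tunnelling splittings can change by orders of magnitude.
Mouchet~\cite{Mouchet07} observed numerically that the erratic dependence of
the splitting of the kicked rotor on $1/\hbar$ disappears when the period is
rotated by an angle $\theta$. For $\theta\gtrsim\pi/5$ he found a plain
exponential law, whose slope is close to the action of the pendulum instanton,
and he left its explanation open. In this note we prove the asymptotic law
behind this observation, for weak kicks and arbitrarily small angles, and we
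show how it departs from the regular one.

The difficulty in non-integrable tunnelling is to decide which of the
infinitely many complex classical orbits contribute~\cite{ShudoIkeda95}. In
real time, splittings are usually estimated by hybrid methods built on
classical resonances~\cite{Brodier01} or on integrable approximations of the
map~\cite{Hanada15,Hanada23}. A recent review~\cite{Shudo26} stresses that no
closed semiclassical expression is available for chaotic systems. Complex time
paths have given such expressions for integrable models~\cite{LeDeunff10}, and
corrections to a tunnelling exponent in powers of the time step have been
studied for Trotterised dynamics~\cite{Khvalyuk23}. On the rigorous side, the
double-well theory of~\cite{HelfferSjostrand84} has been extended to
one-dimensional Schr\"odinger operators with a complex
coupling~\cite{Averseng25}, whose classical dynamics is integrable. At
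$\theta=\pi/2$ the quantum map becomes a positive transfer operator of Kac
type~\cite{Helffer02}, that of the Frenkel--Kontorova chain, whose two kinks
and Peierls--Nabarro barrier are well known~\cite{Flach96}. At intermediate
angles integrability, self-adjointness and positivity are all lost, and we
know of no earlier proof even of the exponent.

Our tools are a flux formula in the manner of Herring~\cite{Herring62},
exponential weights in the complex domain as in analytic microlocal
analysis~\cite{Sjostrand82}, and Lazutkin's complex parametrisation of the
separatrices~\cite{Lazutkin84,Gelfreich99}. The main new ingredient is an
explicit weight which controls the eigenfunctions in the complex plane for any
$\theta>0$, so that no inventory of complex orbits is needed. We also extend
the formula for the splitting of separatrices to complex periods.

The model is that of~\cite{Mouchet07},
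\begin{equation}\label{eq:U}
 \hat U=\EXP{-\imat\tau\hat p^2/2\hbar}\,
        \EXP{-\imat\tau\gamma\cos(2\hat q)/\hbar},
 \qquad \tau=|\tau|\EXP{-\imat\theta},
\end{equation}
acting on $2\pi$-periodic functions, with $\gamma>0$ and
$0<\theta\leq\pi/2$. Put $x=2q+\pi$, $V(x)=1-\cos x$ and
\begin{equation}
 h=\frac{2\hbar}{\sqrt\gamma},\qquad
 \kappa=2\imat\sqrt\gamma\,\tau=2\sinh\frac\mu2 ,
\end{equation}
with the principal determination of $\mu$. Then
$\re\kappa=|\kappa|\sin\theta$. Up to a scalar factor, $\hat U$ is
$U_0=\EXP{\kappa h\partial_x^2/2}\EXP{-\kappa V/h}$. The similar operator
$T=\EXP{-\kappa V/2h}U_0\EXP{\kappa V/2h}$ has the symmetric kernel
\begin{equation}\label{eq:T}
\begin{split}
 T(x,y)&=(2\pi\kappa h)^{-1/2}\,\EXP{-L(x,y)/h},\\
 L(x,y)&=\frac{(x-y)^2}{2\kappa}+\frac\kappa2\big[V(x)+V(y)\big].
\end{split}
\end{equation}
The wells are at $x=0$ and $x=2\pi$, modulo $4\pi$. The central doublet
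consists of the eigenvalues $\lambda_+$ and $\lambda_-$ of largest modulus on
$2\pi$-periodic and $2\pi$-antiperiodic functions of $x$. We will see that
their eigenfunctions reduce to the Gaussian ground states of the wells. The
quasi-energy splitting is
\begin{equation}
 \Delta\epsilon=\frac{\imat\hbar}{\tau}\ln\frac{\lambda_-}{\lambda_+}
 =\frac{\gamma h}{\kappa}\ln\frac{\lambda_+}{\lambda_-}.
\end{equation}

The regular instanton is $X_0(t)=4\arctan\EXP{t}$. Its action is $8$, and
$8/h=4\sqrt\gamma/\hbar$ is the exponent proposed in~\cite{Mouchet07}. The
orbits of the map obey instead
\begin{equation}\label{eq:map}
 x_{n+1}-2x_n+x_{n-1}=\kappa^2\sin x_n .
\end{equation}
For small $\kappa$ we construct below two solutions going from $0$ to $2\pi$.
One has $x_0=\pi$ and stays close to $X_0(n\mu)$. The other has
$x_0+x_1=2\pi$ and stays close to $X_0(n\mu-\mu/2)$. We call $A_0$ and $A_1$
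their actions $\sum_nL(x_n,x_{n+1})$. Throughout, $o(1)$ refers to $h\to0$ at
fixed $\kappa$, and $o_\kappa(1)$ to $\kappa\to0$. Our main result is the
following.

\emph{(I) For every $\theta_0\in\,]0,\pi/2[$ there is $\kappa_0>0$ such that,
if $\theta_0\leq\theta\leq\pi/2$ and $0<|\kappa|<\kappa_0$,}
\begin{equation}\label{eq:main}
 \Delta\epsilon=\gamma h\sum_{j=0,1}\big[\alpha_j+o(1)\big]\,\EXP{-A_j/h}.
\end{equation}
\emph{The $\alpha_j$ are the non-zero classical quantities~\eqref{eq:alpha}.
Moreover, uniformly in $\theta$,}
\begin{align}
 A&\equiv\frac{A_0+A_1}2=8-\frac{\kappa^2}9+O(\kappa^4),\label{eq:A}\\
 \beta&\equiv\frac{A_0-A_1}2
 =\pm\frac{\omega_0}{\pi\kappa}\,\EXP{-\pi^2/\kappa}\,[1+o_\kappa(1)],
 \label{eq:beta}\\
 \alpha_j^2&=(-1)^{j+1}\frac{128}{\pi^2\beta}\,[1+o_\kappa(1)],
 \label{eq:alphasmall}
\end{align}
\emph{where $\omega_0=1118.8277\ldots$ is Lazutkin's constant and the sign
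in~\eqref{eq:beta} does not depend on $\kappa$.}

Whenever $\re\beta\neq0$ one orbit dominates, and the fluctuations disappear
as $\hbar\to0$. The limiting slope is
\begin{multline}\label{eq:slope}
 -\lim_{\hbar\to0}\hbar\ln|\Delta\epsilon|
 =\tfrac12\sqrt\gamma\,\big(\re A-|\re\beta|\big)\\
 =4\sqrt\gamma\Big[1+\frac{\gamma|\tau|^2}{18}\cos2\theta
   +O(\gamma^2|\tau|^4)\Big].
\end{multline}
The prefactor is of order $\hbar$, whereas it is of order $\hbar^{1/2}$ for
the ground doublet of the pendulum. The remaining angles behave differently.

\emph{(II) For fixed small $|\kappa|$, $\re\beta$ vanishes at finitely many
angles $\theta_n\in[\theta_0,\pi/2[$, given by}
\begin{equation}\label{eq:angles}
 \frac{\pi^2}{|\kappa|}\cos\theta_n+\theta_n=n\pi+o_\kappa(1),
 \quad n=1,2,\dots
\end{equation}
\emph{At these angles $h^{-1}\EXP{\re A/h}|\Delta\epsilon|$ oscillates in
$1/h$ without damping. Each point $(\theta_n,0)$ is a limit of points
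$(\theta,\hbar)$ at which $\Delta\epsilon=0$ exactly.}

The last statement requires no smallness of the kick. For $k>0$, let $A_*(k)$
be the infimum of $\sum_nL(x_n,x_{n+1})$, with $\kappa=k$, over finite real
chains going from $0$ to $2\pi$.

\emph{(III) For all $\gamma$, $|\tau|$ and $0<\theta\leq\pi/2$,}
\begin{equation}\label{eq:all}
 \limsup_{h\to0}h\ln|\Delta\epsilon|\leq-A_*(|\kappa|)\sin\theta .
\end{equation}
\emph{For $\theta=\pi/2$ the limit exists and equality holds. Furthermore
$A_*(k)<8$ for every $k>0$.}

We first derive a flux formula, which is enough for (III). We then study the
classical orbits, estimate the eigenfunctions in the complex plane, and
evaluate the flux. All limits $h\to0$ in the proof of (I) are locally uniform
in $\kappa$, since the arguments apply unchanged along convergent sequences of
values of $\kappa$.

\medskip

Let us begin with the doublet, for any $\re\kappa>0$. Let $T_\pm$ be the
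operators on $L^2(I)$, $I=[-\pi,\pi]$, with kernels
$\sum_n(\pm1)^nT(x,y+2\pi n)$. After the rescaling $x\to\sqrt h\,x$ these
kernels are dominated by a fixed Gaussian. They converge pointwise, hence in
Hilbert--Schmidt norm, to~\eqref{eq:T} with $h=1$ and $V=x^2/2$. The limit
operator is triangular on the functions $x^n\EXP{-x^2\cosh(\mu/2)/2}$, with
diagonal entries $\EXP{-(n+1/2)\mu}$. These functions span a dense subspace,
so the entries are all its non-zero eigenvalues, and they are algebraically
simple.

Hence $\lambda_\pm$ are simple for small $h$ and tend to
$\lambda_0=\EXP{-\mu/2}$, and the resolvents of $T_\pm$ stay bounded on a
small circle around $\lambda_0$. The eigenfunctions $\psi_\pm$ are even and
entire. Normalise them by $\psi_\pm(0)=1$. Then $\psi_\pm(\sqrt h\,x)$,
restricted to $\sqrt h\,x\in I$, tends to $\EXP{-x^2\cosh(\mu/2)/2}$ in $L^2$.
One more application of the kernel shows that the convergence is also bounded
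and locally uniform.

Put $\psi=(\psi_++\psi_-)/2$ and $\tilde\psi(x)=\psi(2\pi-x)$, so that
$\psi_\pm=\psi\pm\tilde\psi$. In $\int_I(\psi_-T\psi_+-\psi_+T\psi_-)$ the
contribution of $I\times I$ cancels by symmetry of the kernel, and the two
ends of $I$ contribute equally. This gives the exact relation
$(\lambda_+-\lambda_-)\int_I\psi_+\psi_-=4J$, where
\begin{equation}\label{eq:J}
 J=\int_I\!\dd x\!\int_\pi^\infty\!\!\dd y\;T(x,y)
 \big[\psi(x)\tilde\psi(y)-\tilde\psi(x)\psi(y)\big].
\end{equation}
Therefore
\begin{equation}\label{eq:flux}
 \Delta\epsilon=\frac{4\gamma}{\kappa\lambda_0}
 \sqrt{\frac{h\cosh(\mu/2)}{\pi}}\;J\,[1+o(1)].
\end{equation}

Statement (III) now follows by large-deviation arguments of the usual kind.
For real arguments, $\re L$ is $\sin\theta$ times the function $L$ of
parameter $|\kappa|$. Insert $\psi_\pm=\lambda_\pm^{-N}T^N\psi_\pm$
in~\eqref{eq:J}. Then $\limsup h\ln|J|$ is at most $-\sin\theta$ times the
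least action of a real chain $x_{-N},\dots,x_{N+1}$ with
$|x_0|\leq\pi\leq x_1$. Reflections about odd multiples of $\pi$ fold the
first half of such a chain into $I$ and the second half into $I+2\pi$, without
increasing the action. If the action is at most $A_*$, each half has a point
within $O(N^{-1/2})$ of its well. Cutting the chain at these points and
joining them to the wells costs $O(1/N)$. Letting $N\to\infty$
gives~\eqref{eq:all}.

For real $\kappa$ we have $\psi_+>0$ and, with $F=\psi_-/\psi_+$,
\begin{multline*}
 2(\lambda_+^N-\lambda_-^N)\int\psi_-^2\,\dd x\\
 =\iint\psi_+(x)T^N(x,y)\psi_+(y)\,[F(x)-F(y)]^2\,\dd x\,\dd y ,
\end{multline*}
where $x\in[-\pi,3\pi]$ and $y\in\mathbb R$. Keep only
$|x|,|y-2\pi|\leq\sqrt h$, where $F(x)-F(y)\to2$, and only the chains within
$\sqrt h$ of a given $N$-step chain. This shows that
$\liminf h\ln\Delta\epsilon\geq-A_*$. Finally, the mean over $t\in[0,k]$ of
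the action of the chain $X_0(t+nk)$ is
\[
 \int_{\mathbb R}\Big[\frac{(X_0(t+k)-X_0(t))^2}{2k^2}+V(X_0)\Big]\dd t .
\]
By the Cauchy--Schwarz inequality it is strictly less than
$\int[X_0'^2/2+V(X_0)]\,\dd t=8$. Truncating a suitable chain gives $A_*<8$
and proves (III). The difference can be sizeable. For $\gamma|\tau|^2=1$, the
chain $(0,1,2\pi-1,2\pi)$ has action $\frac12+(\pi-1)^2+4(1-\cos1)<7$.

\medskip

We turn to the classical orbits. From now on $\kappa$ is small and lies in the
sector $\re\kappa\geq|\kappa|\sin\theta_0$. The positive constants $c,C$ may
depend on $\theta_0$ and on auxiliary parameters chosen before $\kappa$, but
not on $\kappa$ or $h$. Write $\Delta_\mu X=X(t+\mu)-2X(t)+X(t-\mu)$. The
unstable manifold of the origin is parametrised by the solution of
$\Delta_\mu X=\kappa^2\sin X$ which is a power series $X=4z+O(z^3)$ in
$z=\EXP t$. This is the Poincar\'e parametrisation, which is unique, entire in
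$z$ and holomorphic in $\kappa$.

Fix $0<b<\frac12\sin\theta_0$ and define
\[
 \rho(t)=\re t-b\,|\cos\im t| .
\]
Let $D(t)$ be the smaller of $1$ and the distance from $t$ to the
singularities $\imat\pi/2+\imat\pi\mathbb Z$ of $X_0$. We claim that for a
large constant $R$,
\begin{equation}\label{eq:X}
 |X-X_0|\leq C\,\frac{|\kappa^2\EXP{3t}|}{D^{2}}
 \quad\text{if }\rho<0,\ D>R|\kappa| .
\end{equation}
For $s\geq0$ we have
\begin{equation}\label{eq:rho}
 \rho(t-s\mu)\leq\rho(t)-cs|\kappa| .
\end{equation}
Since $\rho$ is Lipschitz and vanishes at the singularities, it follows that
$D(t-s\mu)\geq c\min(1,D(t)+s|\kappa|)$ when $\rho(t)<0$. We work on the
union of the half-lines $t-\mu\mathbb R_+$ issued from the domain
in~\eqref{eq:X}. There $D\geq cR|\kappa|$ and, for $k\geq2$,
\begin{equation}\label{eq:sum}
 |\kappa|\sum_{j\geq0}\frac{|\EXP{2(t-j\mu)}|}{D(t-j\mu)^{k}}
 \leq C\,\frac{|\EXP{2t}|}{D(t)^{k-1}} .
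\end{equation}
Let $\chi=1/\cosh t$, whose modulus is comparable to $|\EXP t|/D$, and
\[
 Q=\frac{\Delta_\mu\chi}{\kappa^2\chi}
  =\frac{\cosh^2t-2\cosh^2(\mu/2)}{\cosh^2t+\sinh^2\mu}.
\]
As $\cos X_0=1-2\chi^2$, we have $Q=\cos X_0+O(\kappa^2D^{-4})$. The equation
$\kappa^{-2}\Delta_\mu v-Qv=F$ is solved by
\[
 v=\kappa^2\chi_0\sum_{j\geq1}\frac1{\chi_{j-1}\chi_j}\sum_{l\geq j}\chi_lF_l ,
\]
where an index $j$ means evaluation at $t-j\mu$. Use the norms
$\|v\|_k=\sup D^k|\EXP{-3t}v|$ on holomorphic functions with
$v(t+\imat\pi)=-v(t)$. Two applications of~\eqref{eq:sum} give
$\|v\|_2\leq C\|F\|_4$.

For $v=X-X_0$ the source is
\begin{multline*}
 F=[\sin X_0-\kappa^{-2}\Delta_\mu X_0]+(\cos X_0-Q)v\\
 +[\sin(X_0+v)-\sin X_0-v\cos X_0].
\end{multline*}
The first bracket equals $(\partial_t^2-\kappa^{-2}\Delta_\mu)(X_0-4\EXP t)$,
so its norm $\|\cdot\|_4$ is $O(\kappa^2)$ by Taylor's formula. On a ball
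$\|v\|_2\leq C|\kappa|^2$ the other terms have Lipschitz constant $O(R^{-2})$
from $\|\cdot\|_2$ to $\|\cdot\|_4$, because $\sin X_0$ and $\cos X_0$ are
$O(D^{-2})$. The contraction principle proves~\eqref{eq:X}.

In the $z$ plane, $\rho<0$ is a star-shaped neighbourhood of $[-1,1]$ on which
$4\arctan z$ is univalent. So is $X$ on any given compact subset, for small
$\kappa$. On its image we define $g$, $S$ and $f_0$ by $S(0)=0$, $f_0(0)=1$
and
\begin{gather*}
 g(X(t))=X(t-\mu),\qquad f_0(X(t))^2=4\EXP t/X'(t),\\
 S'(X(t))=[X(t+\mu)-X(t-\mu)]/2\kappa .
\end{gather*}
Then $S=4-4\cos(x/2)+O(\kappa^2)$ and $f_0(\pi)^2=2+O(\kappa^2)$.
By~\eqref{eq:map}, the function $x\mapsto S(x)+L(x,y)$ is stationary at
$x=g(y)$, with value $S(y)$ and second derivative $1/(\kappa g'(y))$. Also
\begin{equation}\label{eq:transport}
 \lambda_0f_0(y)=\sqrt{g'(y)}\;f_0(g(y)).
\end{equation}
Introduce
\begin{align*}
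 \Psi(x,y)&=S(x)+L(x,y)+S(2\pi-y),\\
 \Omega(y)&=S'(y)-S'(2\pi-y).
\end{align*}
The critical points of $\Psi$ near $(\pi,\pi)$ are given by $x=g(y)$ and
$\Omega(y)=0$. They are pairs of consecutive points of heteroclinic orbits,
and $\Psi$ is the total action. One solution is $y_0=\pi$. By the symmetry
$\Psi(x,y)=\Psi(2\pi-y,2\pi-x)$, another is the root
$y_1=\pi+\kappa+O(\kappa^2)$ of $g(y)=2\pi-y$. These are our two instantons.
Their actions are $A_j=S(y_j)+S(2\pi-y_j)$, and their prefactors will be
\begin{equation}\label{eq:alpha}
 \alpha_j=\frac4\kappa\,f_0(y_j)f_0(2\pi-y_j)
 \sqrt{\frac{2\cosh(\mu/2)}{\Omega'(y_j)}} .
\end{equation}
The signs of the roots are fixed by the integration path~\eqref{eq:path}.

To expand $A_0$, note that one step of the map in the variables $(x,p=S')$ is
the Verlet scheme. By Taylor expansion it changes
\[
 p^2/2-V-\kappa^2\big(p^2V''/12+V'^2/24\big)
\]
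by $O(|\kappa|^5(|x|^2+|p|^2))$. Summing along a backward orbit shows that
this quantity is $O(\kappa^4x^2)$ on the unstable manifold, for
$0\leq x\leq\pi$. With $p_0=2\sin(x/2)$ we get
$S'=p_0+\kappa^2(p_0V''/12+V'^2/24p_0)+O(\kappa^4)$, and so
\begin{equation}\label{eq:A0}
 A_0=2S(\pi)=8-\kappa^2/9+O(\kappa^4).
\end{equation}

\medskip

The function $\Omega$ is exponentially small, and we need its precise form.
Let $Y(t)=X(t+t_*)$, where $t_*=O(\kappa^2)$ is such that $Y(0)=\pi$. The
stable manifold of $2\pi$ is parametrised by $2\pi-Y(-t)$. In the variable
$s=t/\mu$, set
\[
 w(s)=2\pi-Y(-\mu s)-Y(\mu s).
\]
Equation~\eqref{eq:map} gives $w(0)=w(1)=0$. The nearest singularities of
$X_0$ are at $\pm s_*$, with $s_*=\imat\pi/2\mu$. Put $\Lambda=\im s_*$, which
is comparable to $1/|\kappa|$, and
\[
 n(s)=\Lambda-|\im s|,\qquad E=\EXP{-2\pi\Lambda}=|\EXP{-\pi^2/\mu}| .
\]
Let $\ell$ be the part of the segment $[-s_*,s_*]$ where $n\geq R'$. Let
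$\Pi=\ell+[-K,K]$, with $K$ so large that $\Pi$ contains the disc
$|s|\leq10$, and with $R'$ a much larger constant. Within a distance $cn$ of
each point of $\ell$, \eqref{eq:X} shows that $w$, $\kappa^2\sin Y$ and
$\kappa^2\cos Y$ are $O(n^{-2})$, and that $\kappa Y'=O(1/n)$. Since $Y$ and
$Y+w$ both solve~\eqref{eq:map},
\begin{equation}\label{eq:w}
 w(s+1)-2w(s)+w(s-1)=O(n^{-2})\,w(s).
\end{equation}

We first show that
\begin{equation}\label{eq:wbound}
 |w|\leq C\,\EXP{-3\pi n/2}\quad\text{on }\Pi .
\end{equation}
Otherwise the maximum of $|w|\EXP{3\pi n/2}$ diverges along some sequence
$\kappa_j\to0$. It is attained at points $s_j$ with $n(s_j)\to\infty$.
By~\eqref{eq:w}, the functions $w(s_j+s)/w(s_j)$ are bounded on compact sets.
A subsequence converges to an entire function $v$ with $v(0)=1$ and vanishing
second difference. Thus $v=P_1+sP_2$, with $P_1$ and $P_2$ of period one.

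If $\im s_j\to\pm\infty$, then $|v|\leq\EXP{\pm3\pi\im s/2}$ on an infinite
non-horizontal strip of horizontal width $2K$. No Fourier mode is compatible
with this bound in both directions, so $P_2=P_1=0$. If $s_j$ stays bounded,
then $|v|\leq C\EXP{3\pi|\im s|/2}$ on such a strip, so $v$ is affine. It also
inherits two zeros from $w$. In both cases $v=0$, a contradiction.

Consider now the Wronskian
\[
 \Theta(s)=\kappa\big[Y'(\mu s)\,w(s+1)-Y'(\mu s+\mu)\,w(s)\big].
\]
It is bounded on $\Pi$, vanishes at $s=0$, and satisfies
\begin{multline*}
 \Theta(s)-\Theta(s-1)\\
 =\kappa^3Y'\,[\sin(Y+w)-\sin Y-w\cos Y]=O(\EXP{-3\pi n}).
\end{multline*}
The coefficient
$\Theta_k(s)=\int_s^{s+1}\Theta(s')\EXP{-2\imat\pi ks'}\dd s'$ has derivative
$[\Theta(s+1)-\Theta(s)]\EXP{-2\imat\pi ks}$. For $k\neq0$ and $|s|\leq5$,
integrate this derivative parallel to $\ell$, from the end of $\Pi$ where
$\EXP{-2\imat\pi ks}$ is small. We get
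\begin{multline*}
 |\Theta_k(s)\EXP{2\imat\pi ks}|\leq(CE)^{|k|}\\
 +C\int_0^{\Lambda}\EXP{-3\pi(\Lambda-v)-2\pi|k|v}\,\dd v .
\end{multline*}
This is $O(E)$ for $|k|=1$ and $O(E^{3/2}/|k|)$ for $|k|\geq2$. Besides,
$\Theta_0$ and $\Theta_{\pm1}$ vary only by $O(E^{3/2})$ on this disc. Apply
Parseval's identity on horizontal unit segments, and then the mean value
inequality. On $|s|\leq3$ we find that $\Theta$ is a trigonometric polynomial
of degree one, up to $O(E^{3/2})$. Its constant term is also $O(E)$, because
$\Theta(0)=0$.

The momentum on either manifold is $(x_{n+1}-x_n)/\kappa-\frac\kappa2\sin x_n$.
Expanding the difference of the two momenta to first order in $w$ gives
\[
 \Omega(Y+w)=-\frac{\Theta}{\kappa^2Y'}+O(w^2).
\]
For $|s|\leq3$ we have $w^2=O(E^{3/2})$, $Y'=2+O(\kappa^2)$ and
$Y+w=\pi+2\kappa s+O(\kappa^3)$. As $\Omega$ is odd about $\pi$, only the sine
survives. For $|\sigma|\leq3$,
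\begin{equation}\label{eq:Omega}
 \Omega(\pi+\kappa\sigma)=\frac{\EXP{-\pi^2/\mu}}{\kappa^2}
 \big[\Gamma(\kappa)\sin\pi\sigma+o_\kappa(1)\big],
\end{equation}
where $\Gamma=\kappa^3\EXP{\pi^2/\mu}\Omega'(\pi)/\pi$ is holomorphic and
\emph{bounded} near the vertex of the sector.

Here we use the one specialised result that we do not prove. For real
$\kappa\to0^+$, consider the standard map
$(x,p)\mapsto(x+p+\kappa^2\sin x,\,p+\kappa^2\sin x)$, with its separatrices
parametrised so that one step is $t\mapsto t+\mu$. Gelfreich's
theorem~\cite{Gelfreich99} states that the area spanned by their tangent
vectors at the primary homoclinic point on $x=\pi$ is asymptotic to
$4\pi\omega_0\mu^{-2}\EXP{-\pi^2/\mu}$. The constant $\omega_0$ is not
zero~\cite{Suris94}. In our notation this area is
$|\kappa Y'(0)^2\Omega'(\pi)|$, so $\Gamma\to\pm\omega_0$ along the real axis.

By Montel's theorem, a bounded holomorphic function with a limit along an
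interior ray has the same limit uniformly in every smaller sector. Since
$\theta_0$ was arbitrary, $\Gamma=\pm\omega_0+o_\kappa(1)$ in our sector. Now
$A_1-A_0=\int_{y_0}^{y_1}\Omega\,\dd y$ and $1/\mu=1/\kappa+O(\kappa)$.
So~\eqref{eq:Omega} gives~\eqref{eq:beta}, and can be rewritten as
\begin{equation}\label{eq:Omega2}
 \kappa\,\Omega(\pi+\kappa\sigma)=-\pi\beta\,[\sin\pi\sigma+o_\kappa(1)].
\end{equation}
In particular $\Omega'(y_j)\neq0$. Equations~\eqref{eq:A}
and~\eqref{eq:alphasmall} follow from~\eqref{eq:A0} and~\eqref{eq:alpha}.

\medskip

We now come to the eigenfunctions. Taking moduli on the real axis loses a
factor $\sin\theta$ in the exponent, as in~\eqref{eq:all}, so we must work in
the complex plane. Let $\phi_\pm=\EXP{\kappa V/2h}\psi_\pm$ be the
eigenfunctions of $U_0$, and let $M(v)$ be their largest modulus on
$|\im x|=v$. The eigenvalue equation shows that $M(0)$ stays bounded as
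$h\to0$. The Gaussian integral defining $U_0$ may be taken along any
horizontal line. Doing so along $|\im y|=v$ gives
\[
 h\ln\frac{M(v')}{M(v)}\leq
 \frac{(v'-v)^2}{2\re\kappa}+2|\kappa|\cosh^2\frac v2+Ch .
\]
For $v'-v=|\kappa|\cosh(v/2)$ and $h\leq|\kappa|$, the right-hand side is at
most $C(v'-v)\cosh(v/2)$. Descend by such steps from any height until
$v<|\kappa|$, and make one last step to the real axis. For small $h$ this
gives the rough bound
\begin{equation}\label{eq:rough}
 h\ln M(v)\leq C\,[\sinh(v/2)+|\kappa|],\qquad v\geq0 .
\end{equation}

To sharpen it, write $\phi\preceq\Phi$ when the following holds: for every
$\eta>0$ and every strip $|\im x|\leq v$, one has
$|\phi|\leq\EXP{(\Phi+\eta)/h}$ on the strip, provided first $\kappa$ and then
$h$ are small enough. The factor $\EXP{\kappa V/2h}$ does not affect this
relation. Put
\[
 \zeta=\cos\frac x2,\quad \xi=\re\zeta,\quad \Phi_a=4|\xi+a|-4a-4 .
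\]
The key estimate is a maximum principle.

\emph{Let $0\leq a\leq\frac18\sin\theta_0$ and $|\lambda|\geq\frac12$. Let
$\phi$ be entire and $4\pi$-periodic, obey~\eqref{eq:rough}, and satisfy
$(U_0-\lambda)\phi\preceq\Phi_a$. If $a>0$, assume also that
$|\phi|\leq\EXP{-1/h}$ in a fixed neighbourhood of $2\pi$. Then
$\phi\preceq\Phi_a$.}

The proof uses a weight $\Phi$, close to $\Phi_a$, for which
\[
 H=V-\tfrac12p^2,\qquad p=(\partial_{\re x}-\imat\partial_{\im x})\Phi ,
\]
satisfies $\re(\kappa H)>0$ away from the wells. If $\Phi=4F(\zeta)-4$ and
$P=(\partial_{\re\zeta}-\imat\partial_{\im\zeta})F$, then
\[
 H=2(1-\zeta^2)(1-P^2).
\]
Take $0<\delta\leq\frac18\sin\theta_0$, put $B=(1+|\zeta|^2)/2$ and
$\varsigma=(\xi+a)/(\delta B)$, and choose
\begin{equation}\label{eq:weight}
 F=\begin{cases}
  |\xi+a|-a, & |\varsigma|\geq1,\\
  \frac12\delta B(1+\varsigma^2)-a, & |\varsigma|\leq1 .
 \end{cases}
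\end{equation}
This function has a locally Lipschitz gradient, and
$0\leq\Phi-\Phi_a\leq2\delta B$. The set $|\varsigma|\geq1$ consists of two
disjoint discs, containing $\zeta=1$ and $\zeta=-1$, on which $P=\pm1$ and
$H=0$.

Outside the discs, $\bar P=\varsigma+\frac12(1-\varsigma^2)\delta\zeta$. Put
$Z=(1-\varsigma^2)\delta^2B^2$. The identity $2B-2\xi\zeta=1-\zeta^2$ gives
\[
 1-\bar P^2=\frac{1-\varsigma^2}{4B^2}
 \big[(2B+Z)(1-\zeta^2)-Z-4aB\zeta\big].
\]
There $|\xi|\leq(\delta+2a)B$, so $|1-\zeta^2|=2(B^2-\xi^2)^{1/2}\geq B$.
Since also $|\zeta|\leq B$, the last two terms in the bracket amount to at
most a fraction $\delta^2/2+2a\leq\frac12\sin\theta_0$ of the first. The first
alone would make $H$ real and at least $(1-\varsigma^2)B$. Therefore
\[
 \re(\kappa H)\geq\tfrac12|\kappa|\sin\theta_0\,(1-\varsigma^2)B>0 .
\]

To gain positivity on the discs too, add $\delta'G$ to $F$, where $G$ is
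smooth, compactly supported and equal to $\mp\xi/B$ near the disc containing
$\pm1$. On both discs $H$ becomes
$2\delta'|1-\zeta^2|^2/B^2+O(\delta'^2)$. By compactness, on any given compact
set avoiding $\zeta=\pm1$, every sufficiently small $\delta'>0$ gives
\begin{equation}\label{eq:strict}
 \re(\kappa H)\geq c|\kappa| .
\end{equation}

Given $\eta$ and a strip, choose $\delta$ so that $2\delta B\leq\eta$ on the
strip, and require $4\delta'|G|\leq\eta$. The weight $\Phi$ grows like
$\EXP{|\im x|}$. By~\eqref{eq:rough} and the hypothesis at $2\pi$, we have
$|\phi|\EXP{-\Phi/h}\leq\EXP{2\eta/h}$ outside some wider strip and in small
discs around the wells, all independent of $\kappa$, $h$ and $\delta'$. Fix
$\delta'$ so that~\eqref{eq:strict} holds on the remaining region, which is
compact modulo $4\pi$.

Suppose that the supremum of $|\phi|\EXP{-\Phi/h}$ exceeds $\EXP{3\eta/h}$. It
is then attained at a point $x$ of this region. Compute $U_0\phi(x)$ along the
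line $y=x+\kappa p(x)+s$, $s\in\mathbb R$. Taylor's formula gives
\begin{multline*}
 \Phi(y)-\Phi(x)-\re\Big[\frac{(y-x)^2}{2\kappa}+\kappa V(y)\Big]\\
 \leq-\re[\kappa H(x)]-s^2\re\frac1{2\kappa}+C(|\kappa|^2+s^2).
\end{multline*}
For small $\kappa$ it follows that
$|U_0\phi(x)|\leq C\EXP{-c|\kappa|/h}|\phi(x)|$. By hypothesis we also have
$|(U_0-\lambda)\phi(x)|\leq\EXP{-\eta/h}|\phi(x)|$. For small $h$ these two
inequalities contradict $|\lambda|\geq\frac12$. Hence
$|\phi|\leq\EXP{(\Phi_a+5\eta)/h}$ on the given strip, and the maximum
principle is proved.

We use it twice. With $a=0$ it gives $\psi_\pm\preceq\Phi_0$. On $I$, the
function $(T_+-\lambda_-)\psi_-=(T_+-T_-)\psi_-$ is bounded by twice the
integral of $|T(x,y)\psi_-(y)|$ over $y\notin I$. Either $y$ is close to
$\pm\pi$, where $\Phi_0=-4$, or $|x-y|$ is bounded below and the kernel is
smaller than $\EXP{-c/|\kappa|h}$. This function is therefore
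$O(\EXP{-7/2h})$. By the resolvent bound, $\lambda_-$ is this close to
$\lambda_+$, and $\psi_-$ is this close in $L^2(I)$ to a multiple of $\psi_+$,
up to powers of $h$. Applying $T_+$ and using $\psi_\pm(0)=1$, we obtain
\begin{equation}\label{eq:close}
 |\lambda_+-\lambda_-|+\sup_I|\psi_+-\psi_-|\leq\EXP{-3/h}.
\end{equation}

Thus $\phi=(\phi_++\phi_-)/2$ is at most $\EXP{-2/h}$ on $[\pi,3\pi]$.
By~\eqref{eq:rough} and the two-constants theorem, it is at most $\EXP{-1/h}$
in a fixed complex neighbourhood of $2\pi$. With
$\lambda=(\lambda_++\lambda_-)/2$ we have
\begin{equation}\label{eq:source}
 (T-\lambda)\psi=\tfrac12(\lambda_+-\lambda_-)\tilde\psi\preceq\Phi_0-3 .
\end{equation}
Since $\Phi_a\geq\Phi_0-8a$, the maximum principle applies again and yields
\begin{equation}\label{eq:agmon}
 \psi\preceq\Phi_a,\qquad a=\tfrac18\sin\theta_0 .
\end{equation}
Wherever $\xi\geq-a$ we have $\Phi_a=-\re[4-4\cos(x/2)]$. This region extends
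beyond the top of the barrier.

\medskip

The next step removes the loss $\eta$ in~\eqref{eq:agmon}. For $x=X(t)$ put
$\varrho(x)=\EXP{\rho(t)}$. This is a Lipschitz function, which vanishes only
at $x=0$, and~\eqref{eq:rho} gives
$\varrho\circ g\leq\EXP{-c|\kappa|}\varrho$. Let $r_1=\EXP{-3b/4}$,
$r_2=\EXP{-b/2}$ and $r_3=\EXP{-b/4}$. The domain $\varrho<r_1$ contains a
fixed neighbourhood of $[0,\pi]$. We claim that, locally uniformly on this
domain,
\begin{equation}\label{eq:wkb}
 f\equiv\EXP{S/h}\psi\longrightarrow f_0\qquad(h\to0).
\end{equation}

We have $\re\cos(X_0/2)=(1-|z|^4)/|1+z^2|^2$. If $\rho\leq-b/4$ and $|z|>1$,
then $|\cos\im t|\geq\frac14$ and hence $|1+z^2|\geq\frac12$. So this real
part is at least $-4(\EXP{4b}-1)$ on $\varrho\leq r_3$. We fix $b$ so small
that this exceeds $-a$. By~\eqref{eq:agmon}, $|f|\leq\EXP{\eta/h}$ on
$\varrho\leq r_3$, for any prescribed $\eta$ if $\kappa$ is small.

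For $\varrho(y)\leq r_2$, compute $T\psi(y)$ along the line
$g(y)+\mathbb R$. Fix $s_0>0$, independent of $\kappa$, such that
$\varrho(g(y)+s)\leq r_3$ for $|s|\leq s_0$. The rest of the line contributes
at most $\EXP{(C-c/|\kappa|)/h}$, by~\eqref{eq:rough}.
With~\eqref{eq:source} we get
\begin{equation}\label{eq:local}
 \lambda f(y)=\int_{-s_0}^{s_0}\!
 \frac{\EXP{-\Xi/h}f(g(y)+s)}{\sqrt{2\pi\kappa h}}\,\dd s+O(\EXP{-1/h}).
\end{equation}
Here $\Xi=S(g(y)+s)+L(g(y)+s,y)-S(y)$ equals $s^2/2\kappa+O(s^2)$, so that
$\re\Xi\geq cs^2/|\kappa|$.

Let $m=m_0(\varrho-r_1)_+$. For a small $m_0>0$ independent of $\kappa$,
\[
 m(g(y)+s)-m(y)\leq m_0(C|s|-c|\kappa|)_+\leq\tfrac12\re\Xi .
\]
Choose $\eta<m_0(r_2-r_1)$. Let $N(r)$ be the maximum of $|f|\EXP{-m/h}$ on
$\varrho\leq r$, and $N=N(r_3)$. As $f(0)=1$, our choice of $\eta$ ensures
that $N=N(r_2)\geq1$. In~\eqref{eq:local} the weight uses up at most half of
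the Gaussian decay. Hence, for each fixed $0<r\leq r_2$,
\[
 N(r)\leq C\,N(\EXP{-c|\kappa|/2}r)+o(1)\,N .
\]
Finitely many iterations show that $N(r_1/2)/N$ stays away from zero as
$h\to0$.

The functions $f/N$ thus form a normal family on $\varrho<r_1$, and none of
their limits is zero. By Laplace's method in~\eqref{eq:local}, every limit
$f_\infty$ satisfies~\eqref{eq:transport}. The ratio $f_\infty/f_0$ is then
invariant under $g$, whose orbits converge to $0$. It is therefore a non-zero
constant, equal to the limit of $f(0)/N=1/N$. This proves~\eqref{eq:wkb}.

\medskip

It remains to evaluate the flux. Decrease $s_0$ so that the disc
$|x-\pi|\leq5s_0$ lies inside $\varrho<r_1$. The part of~\eqref{eq:J} with
$y-x>s_0$ is $O(\EXP{-9/h})$ for small $\kappa$. In the rest, exchange $x$ and
$y$ in the second term, and put $r=y-x$. The two terms combine into
$\int_{-s_0}^{s_0}\dd r\int_\pi^{\pi+r}\dd y\;\psi(x)T(x,y)\psi(2\pi-y)$. Now
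set $y=\pi+\sigma r/2$. The integrand is symmetric under $\sigma\to2-\sigma$,
so up to $O(\EXP{-9/h})$,
\begin{equation}\label{eq:J2}
 J=\int_0^1\!\dd\sigma\!\int_{-s_0}^{s_0}\!
 \frac{r\,\dd r}{\sqrt{2\pi\kappa h}}\,f(x)f(2\pi-y)\,\EXP{-\Psi/h}.
\end{equation}

For complex $|\sigma|\leq2$, the function $\Psi-r^2/2\kappa$ is holomorphic
and bounded on $|r|\leq2s_0$, with derivative $-2+O(|\kappa|+|r|)$. So $\Psi$
has a single critical point $r(\sigma)=2\kappa+O(\kappa^2)$, with value
$W(\sigma)=8+O(\kappa)$. Shift the $r$ segment to pass horizontally through
it, at the price of another error $O(\EXP{-9/h})$. By~\eqref{eq:wkb}, the
inner integral is
\[
 \Big[\frac{r\,f_0(x)f_0(2\pi-y)}{\sqrt{\kappa\,\partial_r^2\Psi}}+o(1)\Big]
 \EXP{-W(\sigma)/h},
\]
uniformly in $\sigma$, with the bracket evaluated at $r(\sigma)$.

Write $\varpi=\Psi_x+\Psi_y$. At the critical point, $W'=r\varpi/2$ and
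$\Psi_x=\sigma\varpi/2$. Since $\Psi_{xx}=1/\kappa+O(1)$, the latter gives
$x-g(y)=O(\kappa\varpi)$. On the other hand $\partial_x\varpi=O(1)$, and
$\varpi=\Omega(y)$ when $x=g(y)$. Hence
\[
 W'(\sigma)=\kappa\,\Omega(y)\,[1+O(\kappa)],\qquad
 y=\pi+\kappa\sigma+O(\kappa^2).
\]
The end points $\sigma=0$ and $\sigma=1$ correspond exactly to the two
instantons, so $W(j)=A_j$ and $W'(j)=0$. Together with~\eqref{eq:Omega2}, this
shows that, for $|\sigma-\frac12|\leq1$,
\begin{equation}\label{eq:W}
 W(\sigma)=A+\beta\,[\cos\pi\sigma+o_\kappa(1)\sin^2\pi\sigma].
\end{equation}

Deform $[0,1]$ into the path
\begin{equation}\label{eq:path}
 \sigma=v\pm\frac{\imat}{2\pi}\sin\pi v,\qquad0\leq v\leq1,
\end{equation}
where the sign is that of $\im\beta$ (either sign if $\beta$ is real). With
$u=\sin\pi v$,
\begin{multline*}
 \re(\beta\cos\pi\sigma)=\re\beta\,\cos\pi v\,\cosh\frac u2
 +|\im\beta|\,u\sinh\frac u2\\
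 \geq-|\re\beta|+\tfrac14|\beta|u^2 ,
\end{multline*}
because $\sqrt{1-u^2}\cosh(u/2)\leq\EXP{-3u^2/8}\leq1-u^2/4$. For small
$\kappa$ we conclude that $\re W\geq\min_j\re A_j+|\beta|u^2/8$ on the path.

By Laplace's method, the end point with the smaller $\re A_j$ contributes half
a Gaussian integral. If $\re\beta\neq0$, everything else is exponentially
smaller and is absorbed in the error term of~\eqref{eq:main}. If $\re\beta=0$,
both end points contribute half a Gaussian integral, and this remains true
uniformly for nearby $\kappa$. At either end,
\[
 W''\,\partial_r^2\Psi=\frac{r^2}4\det\Psi''
 =\frac{r^2}{4}\,\frac{\Omega'(y_j)}{\kappa g'(y_j)} .
\]
Using~\eqref{eq:transport}, the contribution of the end point $j$ to $J$ is
therefore
\[
 \lambda_0f_0(y_j)f_0(2\pi-y_j)\sqrt{\frac{2\pi h}{\Omega'(y_j)}}\;
 \EXP{-A_j/h}\,[1+o(1)].
\]
Substitution in~\eqref{eq:flux} gives~\eqref{eq:main} with the
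prefactors~\eqref{eq:alpha}. This completes the proof of (I).

As a check, replace the amplitude in~\eqref{eq:J2} by its leading value
$4\kappa$ and drop the correction in~\eqref{eq:W}. One finds
$\Delta\epsilon\approx16\gamma\sqrt{h/\pi}\,\EXP{-A/h}I_0(\beta/h)$, with
$I_0$ the modified Bessel function. For $\beta=0$ and $A=8$ this is the
familiar splitting of the pendulum.

To prove (II), fix $|\kappa|$. From~\eqref{eq:beta},
\[
 \arg\beta=\frac{\pi^2}{|\kappa|}\cos\theta+\theta-\frac\pi2+o_\kappa(1)
 \pmod\pi .
\]
The error is the imaginary part of a function which is holomorphic and small
in a larger sector, so its $\theta$-derivative is also $o_\kappa(1)$. Thus
$\arg\beta$ is strictly decreasing in $\theta$, and~\eqref{eq:angles} follows.
For $\theta$ near $\theta_n$, put $\nu=2\beta/h$. Then~\eqref{eq:main} reads
\[
 (\gamma h)^{-1}\EXP{A_1/h}\Delta\epsilon=\alpha_1+\alpha_0\EXP{-\nu}+o(1).
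\]
At $\theta=\theta_n$ the number $\nu$ is imaginary, and the modulus oscillates
with period $\pi/|\beta|$ in $1/h$.

Since $\arg\beta$ is monotonic, $\nu$ can replace $(\theta,h)$ as a
coordinate. It ranges over the far part of a sector around an imaginary
half-axis. The function $\alpha_1(\theta_n)+\alpha_0(\theta_n)\EXP{-\nu}$ has
infinitely many simple zeros there, spaced by $2\imat\pi$. On unit circles
centred at more and more distant zeros we have $\theta\to\theta_n$ and
$h\to0$, so the left-hand side eventually winds once around the origin. Being
continuous, it vanishes inside each of these circles. This proves (II).

\medskip

These results account for the r\^ole of the regular instanton, which was found
puzzling in~\cite{Mouchet07}. It is the common limit of two isolated orbits of
the map, and the Bessel form above suggests that they can only be told apart
when $h\lesssim|\beta|$. If one extrapolates~\eqref{eq:slope} to the values
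$\gamma=0.25$, $|\tau|=1$ used there, the term in $\cos2\theta$ changes the
slope by at most $1/72$, which would be easy to miss.

Some questions remain open. Our proof gives no numerical value for $\kappa_0$,
so at these particular parameters only (III) is established. Nor does it reach
$\theta=0$, since $\kappa_0$ depends on $\theta_0$. The orbits pass at a
distance of order $\theta$ from the singularities of $X_0$,
and~\eqref{eq:beta} ceases to be small when $\theta$ is of order
$|\kappa|\ln(1/|\kappa|)$. We expect, but have not proved, that this is the
scale at which further complex orbits take over and the fluctuations of
real-time tunnelling begin to return.

\end{document}
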